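\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{On the existence of the first order asymptotics\\ of polynomial matrix integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{hyp}[prop]{Hypothesis}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HN}{\mathcal{H}_N}
\newcommand{\Ma}{\mathcal{M}}
\newcommand{\Da}{\mathcal{D}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\e}{\epsilon}
\newcommand{\prf}{\noindent{\bf Proof.} }
\newcommand{\xx}{\hfill$\square$\medskip}

\begin{document}
\maketitle

\centerline{\bf Abstract}
It has been an open question whether the free energy of a several matrix model with a polynomial potential converges as the dimension grows. We show that in this generality the answer is negative. We write down a sum of Hermitian squares whose free energy is bounded, but is larger in even dimensions than in odd ones by a fixed amount. In the opposite direction, we determine all the polynomial perturbations of the Gaussian potential for which the planar expansion is valid at weak coupling without any cutoff. If the perturbation is stable, the free energy converges to the generating function of planar maps. Otherwise it tends to infinity. Our counterexample is not uniformly confining, and it leaves open the convergence problem for microstates free entropy.

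\medskip\noindent
{\it Keywords:} Random matrices, matrix integrals, free energy, planar maps.

\medskip\noindent
{\it Mathematics Subject Classification:} 60B20, 60F10, 46L54, 05C30.

\section{Introduction}

Matrix integrals owe their role in physics and combinatorics to the fact that their Feynman expansions are sums over maps, among which the planar ones dominate in large dimension \cite{tH,BIPZ}. They are also the Laplace transforms which lie behind Voiculescu's microstates entropy \cite{Vo}. Both uses presuppose that these integrals have a first order asymptotics.

To make this precise, let $\HN$ be the space of Hermitian matrices of size $N$. We normalize its Lebesgue measure $dX$ so that $e^{-N\Tr X^2/2}dX$ is a probability measure, the GUE. For a self-adjoint polynomial $V$ in $d$ non-commuting variables, set
$$Z_N(V)=\int_{\HN^d}e^{-N\Tr V(X_1,\dots,X_d)}\,dX_1\cdots dX_d,\qquad F_N(V)=\frac1{N^2}\log Z_N(V).$$
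The free energy $F_N(V)$ is known to converge for one matrix \cite{BAG}, for several models with $AB$ interaction \cite{GZ,G}, and for classes of convex potentials \cite{Da,Je}. Guionnet and Ma\"{\i}da \cite{GM} reached a more complicated interaction by a character expansion. Near the Gaussian potential, the limit was identified with the generating function of planar maps by Guionnet and Maurel-Segala, under a convexity assumption or with a cutoff on the operator norm \cite{GMS}, and later for ``trapping'' potentials \cite{GMS2}. See \cite{PS} for the higher orders, and \cite{DJ} for a tail bound when the interaction is Lipschitz.

Two general questions have remained. The first, recalled in the introduction of \cite{GMS2}, is whether the limit of $F_N(V)$ always exists. Some related expectations were recently refuted: microstates and non-microstates entropies can differ \cite{OA,Je2}, and the metric theories of matrix algebras do not converge \cite{AT}. These results do not produce a divergent free energy. The second question is raised in the last section of \cite{GM}. It asks whether the large $N$ limit commutes with differentiation in the coupling constants at the Gaussian point, as is assumed when maps are counted with matrix integrals.

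Our first result answers the first question.

\begin{theo}\label{main1}
There is a polynomial $V$ of degree $8$ in $72$ variables, which is a sum of Hermitian squares and has its coefficients in $\mathbb Q+i\mathbb Q$, such that
\begin{enumerate}
\item $Z_N(V)$ is finite for every $N$, and the sequence $F_N(V)$ is bounded;
\item $\displaystyle\liminf_{N\to\infty}F_{2N}(V)>\limsup_{N\to\infty}F_{2N+1}(V)$.
\end{enumerate}
\end{theo}

A dependence on the parity of $N$ is familiar in the corrections to multi-cut models \cite{BDE}. Here it occurs at the leading order. The mechanism is as follows. We take a system of polynomial relations which has no solution in any dimension. In odd dimension $N$, the error cannot be less than a negative power of $N$. In even dimension, it can be made exponentially small. Satisfying the relations up to an error $\e$ costs a factor $\e^{\,{\rm const}\cdot N^2}$, and we add variables with no mass term whose volume refunds exactly this factor. What is left is a gain $\e^{-N}$, due to the excess dimension of the variety of commuting matrices. This gain is visible at the scale $N^2$ only when $\e$ is exponentially small.

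Three ingredients are borrowed. The balance between volume and flat directions is the one which governs the convergence of Yang--Mills integrals \cite{AW}. The cancellation of a Vandermonde determinant against a commutator comes from the solution of the commutator model \cite{KKN}. Irrational traces were used to forbid finite dimensional solutions in \cite{DPP}.

\medskip

We turn to the second question. Call a self-adjoint polynomial $P$ {\it stable} if there is a constant $K$ such that
\begin{equation}\label{stable}
\Tr P(X)\ge-K\Big(N+\sum_{i=1}^d\Tr X_i^2\Big)\qquad\mbox{for all $N$ and all $X\in\HN^d$.}
\end{equation}
For instance, every sum of Hermitian squares is stable. Let $\Ma_k(P)$ be the limit of $N^{-2}$ times the $k$th cumulant of $N\Tr P$ for independent GUE matrices. By Wick's formula, $\Ma_k(P)$ counts the connected planar maps with $k$ labelled vertices, each being a monomial of $P$ weighted by its coefficient.

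\begin{theo}\label{main2}
Let $P$ be a self-adjoint polynomial and $V_t=\frac12\sum_iX_i^2+tP$.
\begin{enumerate}
\item If $P$ is stable, there is $t_0>0$ such that for all $t\in[0,t_0]$,
$$\lim_{N\to\infty}F_N(V_t)=\sum_{k\ge1}\frac{(-t)^k}{k!}\Ma_k(P),$$
the series being absolutely convergent. In particular, the limit in $N$ commutes with the right derivatives of all orders at $t=0$.
\item If $P$ is not stable, then $F_N(V_t)\to+\infty$ for every $t>0$.
\end{enumerate}
\end{theo}

Thus the interchange is legitimate whenever the limit is finite for some $t>0$. No convexity, trapping condition or cutoff is needed. The new point is a bound on the operator norm of the matrices, which follows from a local use of (\ref{stable}) in a space of small dimension.

These theorems fall short of the problem which matters for free entropy, namely convergence for uniformly confining potentials at arbitrary coupling. That problem remains open.

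In section \ref{model} we define the potential of Theorem \ref{main1}, and in section \ref{estim} we estimate its partition function. Theorem \ref{main2} is proved in section \ref{weak}, which is independent of the two preceding ones. Section \ref{concl} contains some comments.

\section{Formulation of the model}\label{model}

We write $\tr=N^{-1}\Tr$, $|X|=(\Tr X^*X)^{1/2}$, and $\|X\|$ for the operator norm. In an orthonormal basis of $\HN$, the coordinates of a GUE matrix are independent centered Gaussian variables of variance $1/N$. The Vandermonde determinant is denoted by $\Delta$. Until the end of section \ref{estim}, $c$ and $C$ are positive absolute constants which may change from line to line.

We shall use the classical integration formulas (see \cite{AGZ}). The image of $dX$ by the eigenvalues is $a_N\Delta(\lambda)^2d\lambda$. If $Y_b=Y_b'+iY_b''$ for $1\le b\le k$, with $Y_b',Y_b''\in\HN$, the image of $\prod dY_b'dY_b''$ by the eigenvalues of $\sum_bY_b^*Y_b$ is
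\begin{equation}\label{wishart}
a_{N,k}\,\Delta(\mu)^2\prod_{i=1}^N\mu_i^{(k-1)N}d\mu\quad\mbox{on }(0,\infty)^N.
\end{equation}
The constants are
$$a_N=\frac{N^{N^2/2}}{(2\pi)^{N/2}\prod_{j=1}^Nj!},\qquad a_{N,k}=\frac{(N/2)^{kN^2}}{\prod_{j=1}^Nj!\,((k-1)N+j-1)!}.$$
By Stirling's formula they lie between $e^{-CN^2}$ and $e^{CN^2}$, for the two values $k=1$ and $k=11$ that we need.

Fix $\rho\in(0,1/2]$. We consider the following $50$ Hermitian matrices:
$$S_1,S_2,D,Q,A,J,B_1,B_2,B_3;\qquad H_{a,l},B_{a,l},E_a,E_a'\quad(1\le a\le3,\ 1\le l\le4);\qquad G_1,\dots,G_{11}.$$
Put $S=S_1+iS_2$ and
$$T_a=\sum_{l=1}^4i[H_{a,l},B_{a,l}],\qquad K_S(D)=(1-\rho)^2D+\rho[S_1,[S_1,D]]+\rho[S_2,[S_2,D]].$$
The matrices $T_a$ are traceless. The map $K_S$ is a symmetric operator on $\HN$, and $K_S\ge1/4$ whatever $S$ is. If $U$ is unitary, then $K_U(D)=(1+\rho^2)D-\rho UDU^*-\rho U^*DU$, and therefore
\begin{equation}\label{green}
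(1-\rho^2)K_U^{-1}(\Pi)=\sum_{j\in\mathbb Z}\rho^{|j|}U^j\Pi U^{-j}\qquad(\Pi\in\HN).
\end{equation}
Our relations are the $22$ self-adjoint polynomials
\begin{align*}
g_1&=S^*S-1,&g_2&=K_S(D)-(1-\rho^2)Q,\\
g_3&=Q^2-Q+i[Q,B_1],&g_6&=\tfrac12(QD+DQ)-Q+T_1,\\
g_4&=A^2-2+i[A,B_2],&g_7&=A-1+QJ+JQ+T_2,\\
g_5&=J^2-1+i[J,B_3],&g_8&=J+T_3,\\
g_{8+a}&=i[E_a,E_a']\quad(1\le a\le3),&g_{11+a}&=G_a\quad(1\le a\le11).
\end{align*}
The pair $g_5,g_8$ asks $N$ to be even. The pair $g_4,g_7$ asks the projection $Q$ to be non-zero. The relations $g_2,g_6$ ask its range never to return under the unitary $S$, which is impossible, but only by an exponentially small margin. The relations $g_9,g_{10},g_{11}$ supply the gain, and the last eleven make the integral converge.

Let $h=\sum_{a=1}^{22}g_a^2$. With $11$ further complex matrices $Y_b=Y_b'+iY_b''$, we define
$$V_\rho=\frac12\sum X^2+\frac12\sum_{b=1}^{11}Y_b\,h\,Y_b^*,$$
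where the first sum runs over the $50$ variables listed above. This is a sum of Hermitian squares, of degree $8$, in $72$ Hermitian variables. Write $\EE$ for the expectation when the first $50$ are independent GUE matrices. Integrating the $Y_b$ last or first, we get the two formulas
\begin{equation}\label{two}
Z_N(V_\rho)=\int\EE\big[e^{-\frac N2\Tr(Mh)}\big]\prod_bdY_b'dY_b''=\EE\big[(\det h)^{-11N}\big],\qquad M=\sum_bY_b^*Y_b.
\end{equation}

\begin{theo}\label{parity}
There is an absolute constant $C$ such that, for every $\rho\in(0,1/2]$,
\begin{enumerate}
\item $-C\le F_N(V_\rho)\le9\log(1/\rho)+C$ for all $N$;
\item $F_N(V_\rho)\le C$ for all odd $N$;
\item $F_N(V_\rho)\ge\log(1/\rho)-C$ for all even $N\ge C$.
\end{enumerate}
\end{theo}

Theorem \ref{main1} follows by taking for $\rho$ a rational number smaller than $e^{-2C}$.

\section{Estimates of the partition function}\label{estim}

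The lower bound in Theorem \ref{parity}.1 is immediate. Indeed $\det h\le(\tr h)^N$ and $\EE\tr h\le C$, so that (\ref{two}) and Jensen's inequality give $Z_N(V_\rho)\ge C^{-11N^2}$. The other bounds are proved in three steps. We first measure how far the relations are from having a solution. We then bound $Z_N(V_\rho)$ from above in terms of this quantity. Finally we estimate the probability of the best approximate solutions.

\subsection{The relations have no solution}

Let $\eta_N$ be the infimum of $(\Tr h)^{1/2}$ over all values of the $50$ matrices.

\begin{lem}\label{floor}
We have $\eta_N\ge c\rho^NN^{-3}$ for every $N$, and $\eta_N\ge1/(2\sqrt N)$ if $N$ is odd.
\end{lem}

\prf Fix the matrices and set $\eta=(\Tr h)^{1/2}$. Then $|g_a|\le\eta$ and $|\Tr g_a|\le\sqrt N\eta$ for all $a$. We may assume $\eta\le1$.

In an eigenbasis of $Q$, the commutator $[Q,B_1]$ has zero diagonal. Hence $|Q^2-Q|\le\eta$, and likewise $|A^2-2|\le\eta$ and $|J^2-1|\le\eta$. Rounding the eigenvalues, we find a projection $\Pi$ and Hermitian matrices $A_0,J_0$ with $A_0^2=2$, $J_0^2=1$ and
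$$|Q-\Pi|\le2\eta,\qquad|A-A_0|\le\eta,\qquad|J-J_0|\le\eta.$$
From $g_1$ and the polar decomposition, we also get a unitary $U$ with $|S-U|\le\eta$. In particular $Q,A,J,S$ have operator norm at most $3$.

$\bullet$ If $N$ is odd, then $1\le|\Tr J_0|\le|\Tr g_8|+\sqrt N\eta\le2\sqrt N\eta$. This proves the second claim.

$\bullet$ Suppose $\Pi=0$. We have $\Tr A_0=\sqrt2\,n$ for an integer $n$ with $|n|\le N$. Taking the trace of $g_7$ gives $|\sqrt2\,n-N|\le C\sqrt N\eta$. As $|2n^2-N^2|\ge1$, the left hand side is at least $1/(3N)$. Hence $\eta\ge cN^{-3/2}$.

$\bullet$ Suppose $\Pi\neq0$, and let $D_0$ be the matrix (\ref{green}). Then $|D_0|\le3\sqrt N$ and
$$K_S(D-D_0)=g_2+(1-\rho^2)(Q-\Pi)+(K_U-K_S)(D_0).$$
The operator $K_U-K_S$ has norm at most $C\eta$, and $K_S\ge1/4$. So $|D-D_0|\le C\sqrt N\eta$. Taking the trace of $g_6$, we obtain
$$CN\eta\ge\Tr(\Pi D_0-\Pi)=\sum_{j\ne0}\rho^{|j|}\,|\Pi U^j\Pi|^2\ge\sum_{j\ge1}\rho^j|\langle v,U^jv\rangle|^2,$$
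where $v$ is any unit vector in the range of $\Pi$. The $N+1$ vectors $v,Uv,\dots,U^Nv$ are linearly dependent, so their Gram matrix is not strictly diagonally dominant. Thus $|\langle v,U^jv\rangle|\ge1/N$ for some $1\le j\le N$, and $CN\eta\ge\rho^NN^{-2}$. \xx

\subsection{The upper bound}

Let $M$ be positive definite, with eigenvalues $\mu_1\le\dots\le\mu_N$. Put
$$w(X)=e^{-\frac N4\Tr(MX^2)},\qquad\Phi(\mu)=\prod_{i,j=1}^N(\mu_i+\mu_j)^{-1/2}.$$

\begin{lem}\label{onerel}
\begin{enumerate}
\item $\int w(X)\,dX=2^{N^2}\Phi(\mu)$.
\item If $f,H\in\HN$ are fixed, $H$ has distinct eigenvalues $\lambda$, and $B$ is a GUE matrix, then
$$\EE\,w(f+i[H,B])\le2^{N^2}\Delta(\lambda)^{-2}\mu_N^{N/2}\,\Phi(\mu).$$
\end{enumerate}
\end{lem}

\prf The quadratic form $q(X)=\frac12\Tr(MX^2)$ on $\HN$ has the $N^2$ eigenvalues $(\mu_i+\mu_j)/4$. This gives the first point.

Let $L\subset\HN$ be the subspace, of codimension $N$, of the matrices whose diagonal vanishes in an eigenbasis of $H$. The matrix $i[H,B]$ is a Gaussian vector in $L$. For each $i<j$ it has two coordinates of variance $(\lambda_i-\lambda_j)^2/N$, and all coordinates are independent. Its density with respect to the Euclidean volume of $L$ is therefore at most $(N/2\pi)^{\dim L/2}\Delta(\lambda)^{-2}$. Completing the square, the Euclidean integral of $w$ over $f+L$ is at most $(2\pi/N)^{\dim L/2}\det(q|_L)^{-1/2}$. By interlacing, $\det(q|_L)\ge\mu_N^{-N}\det q$. \xx

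\begin{prop}\label{upper}
For $N\ge2$, we have $Z_N(V_\rho)\le e^{CN^2}\eta_N^{-9N}$.
\end{prop}

\prf
$\bullet$ We first claim that
\begin{equation}\label{laplace}
\EE\big[e^{-\frac N4\Tr(Mh)}\big]=\EE\Big[\prod_{a=1}^{22}w(g_a)\Big]\le e^{CN^2}\mu_N^{9N/2}\,\Phi(\mu)^{22}.
\end{equation}
Each of the nine variables $B_a,B_{a,1},E_a'$ ($1\le a\le3$) occurs in only one of the relations $g_3,\dots,g_{11}$, and in no other. We integrate them by Lemma \ref{onerel}.2. This produces a factor $\Delta^{-2}$ for each of the nine independent matrices $Q,A,J,H_{a,1},E_a$.

For the thirteen remaining relations we use Lemma \ref{onerel}.1 and a bound on densities with respect to $dX$. Each $G_a$ has density at most $1$. Next, given all the variables except $D$, the matrix $g_2$ has density at most $(\det K_S)^{-1}\le4^{N^2}$. Then $g_1$ has density at most $a_{N,1}/a_N\le e^{CN^2}$, by (\ref{wishart}).

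It remains to integrate the nine factors $\Delta^{-2}$. Each has expectation $a_N(2\pi/N)^{N/2}\le e^{CN^2}$. This proves (\ref{laplace}).

$\bullet$ Since $\Tr(Mh)\ge\mu_1\eta_N^2$, formulas (\ref{two}), (\ref{wishart}) and (\ref{laplace}) give
$$Z_N(V_\rho)\le e^{CN^2}\int_{\mu_1\le\dots\le\mu_N}\mu_N^{9N/2}e^{-N\eta_N^2\mu_1/4}\prod_{i<j}\frac{(\mu_j-\mu_i)^2(\mu_i\mu_j)^{10}}{(\mu_i+\mu_j)^{22}}\prod_{i=1}^N\frac{d\mu_i}{\mu_i}.$$
The factor indexed by $i<j$ is at most $(\mu_i/\mu_j)^{10}$. Set $u_i=\log\mu_i$ and $s=u_N-u_1$. Then $\sum_{i<j}(u_j-u_i)\ge(N-1)s$. Integrating $u_2,\dots,u_{N-1}$, we find that the last integral is at most
$$\int_\RR e^{9Nu/2}\,e^{-N\eta_N^2e^u/4}\,du\ \times\int_0^\infty\frac{s^{N-2}}{(N-2)!}\,e^{-(10(N-1)-9N/2)s}\,ds.$$
The second factor is at most $1$, because $10(N-1)-9N/2\ge1$. The first one equals $\Gamma(9N/2)(4/N\eta_N^2)^{9N/2}$, which is at most $e^{CN}\eta_N^{-9N}$. \xx

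For $N=1$, (\ref{two}) gives $Z_1(V_\rho)\le\eta_1^{-22}\le2^{22}$. Together with Lemma \ref{floor} and Proposition \ref{upper}, this proves the upper bounds of Theorem \ref{parity}.

\subsection{The lower bound in even dimension}

In this subsection $N$ is even and larger than an absolute constant, and $\e=\rho^N$. We say that a matrix $X$ is {\it small} if $|X|\le C\e\sqrt N$. We shall fix the variables one after the other. An event has {\it price} $\e^n$ if its probability, conditionally on the choices already made, is at least $e^{-CN^2}\e^n$. In the next lemma the constants in the conclusions depend only on those in the hypotheses. As the lemma is used a bounded number of times, all constants remain absolute.

\begin{lem}\label{prices}
\begin{enumerate}
\item Let $X$ be a tuple of at most four independent GUE matrices. Let $\Lambda$ be a linear map with values in $\HN$, of rank at most $n$ and norm at most $C$, and let $|X_0|\le C\sqrt N$. The event that $|X|\le C\sqrt N$ and $\Lambda(X-X_0)$ is small has price $\e^n$.
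\item Let $-2\le a<b\le2$ with $b-a\ge1$, and $0\le r\le N$. The event that a GUE matrix has $r$ eigenvalues in $[b,b+\e]$ and $N-r$ in $[a-\e,a]$ has price $\e^{r^2+(N-r)^2}$. The event that the spectrum of $S^*S$ lies in $[1,1+\e]$ has price $\e^{N^2}$.
\item Let $f\in\HN$ satisfy $|f|\le C\sqrt N$ and $|\tr f|\le C\e$. The event that $f+T_a$ is small has price $\e^{N^2}$.
\end{enumerate}
\end{lem}

\prf
1. Take an orthonormal basis adapted to $\ker\Lambda$. Ask the coordinates of $X-X_0$ to be at most $\e/\sqrt N$ in absolute value in $(\ker\Lambda)^\perp$, and at most $1/\sqrt N$ in $\ker\Lambda$. On this box $|X-X_0|\le2\sqrt N$, so the Gaussian density is at least $(N/2\pi)^{p/2}e^{-CN^2}$, where $p\le4N^2$ is the dimension. Multiplying by the volume of the box gives the claim.

2. Restricting the $j$th variable to $[\frac{2j-1}{2r}\e,\frac jr\e]$ shows that
\begin{equation}\label{selberg}
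\int_{[0,\e]^r}\Delta(x)^2dx\ge e^{-Cr^2}\e^{r^2},
\end{equation}
and this holds for any value of $\e>0$. Both claims follow from the eigenvalue densities of section \ref{model}, since points of different clusters are at distance at least $1$.

3. We use Hastings' theorem on quantum expanders \cite{Ha}. For two independent Haar unitaries $u_1,u_2$, the norm of the map $x\mapsto\frac14\sum_j(u_jxu_j^*+u_j^*xu_j)$ on traceless matrices tends to $\sqrt3/2$ in probability. Hence, for large $N$, there are unitaries with $\sum_j|[u_j,x]|^2\ge c|x|^2$ for all traceless $x$. Their real and imaginary parts are four Hermitian contractions $H_l^0$ with $\sum_l|[H^0_l,x]|^2\ge c|x|^2$ for all traceless $x\in\HN$.

With a smaller $c$, this inequality persists for all $H_{a,l}$ within a small absolute distance of $H_l^0$ in operator norm. That event has price $1$. Indeed, the corresponding balls have volume at least $e^{-CN^2}$ by (\ref{selberg}), and the GUE density is at least $e^{-CN^2}$ on them. On this event, the linear map $\Lambda:(B_{a,l})_l\mapsto T_a$ has norm at most $C$. It maps onto the traceless matrices, with a right inverse of norm at most $C$. Apply the first point with $\Lambda X_0=\tr f-f$. \xx

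\begin{prop}\label{lower}
The event that $g_1,\dots,g_{22}$ are all small has price $\e^{22N^2-N}$.
\end{prop}

\prf
\begin{enumerate}
\item {\it The spectra of $Q$, $A$ and $J$.} Choose $r\in\{0,\dots,N\}$ such that $\theta=\frac12(N-\sqrt2(2r-N))$ satisfies $|\theta|\le1/\sqrt2$. Following Lemma \ref{prices}.2, we ask that
\begin{itemize}
\item $Q$ has one eigenvalue near $1$ and $N-1$ near $0$;
\item $A$ has $r$ eigenvalues near $\sqrt2$ and $N-r$ near $-\sqrt2$;
\item $J$ has $N/2$ eigenvalues near each of $1$ and $-1$.
\end{itemize}
Let $\Pi=vv^*$, $A_0$ and $J_0$ be the rounded matrices. They are within $\e$ of $Q,A,J$ in operator norm.

\item {\it The eigenvectors of $J$.} The variable $(1+\langle v,J_0v\rangle)/2$ has the law ${\rm Beta}(N/2,N/2)$, whose density is at least $e^{-CN}$ on $[1/10,9/10]$. So $|\langle v,J_0v\rangle-\theta|\le\e$ has price $\e$.

\item {\it The matrices $B_1,B_2,B_3$.} The map $B\mapsto i[A_0,B]$ has rank $2r(N-r)$. By Lemma \ref{prices}.1 we can require, at price $\e^{2r(N-r)}$, that $|B_2|\le C\sqrt N$ and that $[A_0,B_2]$ be small. Then $g_4$ is small. Together with the spectrum of $A$, the price is $\e^{N^2}$. The same holds for $g_3$ and $g_5$. Steps 1 and 3 thus have total price $\e^{3N^2}$.

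\item {\it The matrix $S$.} At price $\e^{N^2}$, the spectrum of $S^*S$ lies in $[1,1+\e]$. Then $g_1$ is small and $\|S-U\|\le\e$, where $U$ is the polar part of $S$. This $U$ is a Haar unitary, independent of $S^*S$.

We ask its eigenangles to be within $\e/N$ of the points $2\pi l/N$, $1\le l\le N$. Their joint density is at least $e^{-CN^2}$ there, so the price is $\e^N$. The weights of $v$ on the eigenvectors of $U$ are uniformly distributed on the simplex, independently of the eigenangles. We ask $N-1$ of them to be within $\e/N^2$ of $1/N$, at price $\e^{N-1}$. We then have
\begin{equation}\label{wander}
|\langle v,U^jv\rangle|\le2\e\qquad(1\le j\le N-1).
\end{equation}

\item {\it The matrix $D$.} Let $D_0$ be given by (\ref{green}), so that $|D_0|\le3$. At price $\e^{N^2}$, the matrix $D-D_0$ is small. Hence so is
$$g_2=K_S(D-D_0)+(K_S-K_U)(D_0)+(1-\rho^2)(\Pi-Q).$$

\item {\it The matrices $T_a$.} Let $f_a=g_{5+a}-T_a$ for $1\le a\le3$. We have $|f_a|\le C\sqrt N$. Up to errors bounded by $CN\e$, the traces of $f_1,f_2,f_3$ are respectively
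$$\Tr(\Pi D_0-\Pi)=2\sum_{j\ge1}\rho^j|\langle v,U^jv\rangle|^2,\qquad2\langle v,J_0v\rangle-2\theta,\qquad\Tr J_0=0.$$
The first is at most $8\e^2+4\rho^N\le C\e$ by (\ref{wander}). The second is at most $2\e$ in absolute value. By Lemma \ref{prices}.3, we can make $g_6,g_7,g_8$ small at price $\e^{3N^2}$.

\item {\it The remaining relations.} The event $\|E_a\|\le1$ has price $1$, by (\ref{selberg}). The map $E'\mapsto i[E_a,E']$ has rank at most $N^2-N$. So $g_9,g_{10},g_{11}$ are small at price $\e^{3N^2-3N}$. Finally, the $G_a$ are small at price $\e^{11N^2}$.
\end{enumerate}
The exponents add up to
$$3N^2+1+(N^2+2N-1)+N^2+3N^2+(3N^2-3N)+11N^2=22N^2-N.$$
\xx

On the event of Proposition \ref{lower} we have $\det h\le(\tr h)^N\le(C\e^2)^N$. By (\ref{two}),
$$Z_N(V_\rho)\ge(C\e^2)^{-11N^2}e^{-CN^2}\e^{22N^2-N}\ge e^{-CN^2}\e^{-N}=e^{-CN^2}\rho^{-N^2}.$$
This completes the proof of Theorem \ref{parity}, and of Theorem \ref{main1}.

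\section{Stable potentials at weak coupling}\label{weak}

In this section $V=\frac12\sum_{i=1}^dX_i^2+P$, where $P$ is self-adjoint of degree at most $m$, and $m\ge2$. We denote by $\|P\|_1$ the sum of the absolute values of the coefficients of $P$. We write $\|X\|=\max_i\|X_i\|$, and we let $\kappa=\sum_{j\le m}d^j$ be the number of words of length at most $m$.

\begin{hyp}\label{hypo}
There are constants $c_0\in(0,1/2]$ and $C_0\ge0$ such that, for all $N$ and all $X\in\HN^d$,
$$\Tr V(X)\ge c_0\sum_i\Tr X_i^2-C_0N.$$
\end{hyp}

Let $\EE_V$ be the expectation under the Gibbs measure $Z_N(V)^{-1}e^{-N\Tr V}dX$. We prove the following uniform statement.

\begin{theo}\label{uniform}
There exist $R$ and $\e_0>0$, depending only on $d,m,c_0,C_0$, such that if $V$ satisfies Hypothesis \ref{hypo} and $\|P\|_1\le\e_0$, then
\begin{enumerate}
\item $\EE_V\big[e^{c_0N\|X\|^2/4}\,1_{\|X\|>R}\big]\le e^{-N}$ for all $N$;
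\item for every polynomial $q$, $\tr q(X)$ converges almost surely and in expectation;
\item $\displaystyle\lim_{N\to\infty}F_N(V)=\sum_{k\ge1}\frac{(-1)^k}{k!}\Ma_k(P)$, and the series converges absolutely.
\end{enumerate}
\end{theo}

If $P$ satisfies (\ref{stable}) and $0\le tK\le1/4$, then $V_t$ satisfies Hypothesis \ref{hypo} with $c_0=C_0=1/4$. Moreover, the $k$th right derivative of $F_N(V_t)$ at $t=0$ tends to $(-1)^k\Ma_k(P)$, by the definition of $\Ma_k$. So Theorem \ref{uniform} implies Theorem \ref{main2}.1.

\subsection{Removing large eigenvalues lowers the energy}

Fix $R\ge1$, and write $X_i=U_i\,{\rm diag}(\lambda_{(i,1)},\dots,\lambda_{(i,N)})\,U_i^*$. Let $I$ be the set of indices $\alpha=(i,j)$ such that $|\lambda_\alpha|>R$. For $y\in[-1,1]^I$, let $X^y$ be the tuple obtained by replacing $\lambda_\alpha$ by $y_\alpha$ for $\alpha\in I$, without changing the $U_i$.

\begin{lem}\label{energy}
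There is $\e_1>0$, depending only on $R,d,m,c_0,C_0$, such that if $\|P\|_1\le\e_1$, then
$$\Tr V(X)\ge\Tr V(X^y)+\sum_{\alpha\in I}\Big(\frac{c_0}2\lambda_\alpha^2-1\Big).$$
\end{lem}

\prf Choose $R_2\ge R$ and then $\e_1$ so that
\begin{equation}\label{choice}
c_0R_2^2/2\ge\kappa(C_0+dR^2/2),\qquad(\kappa+2m)\,\e_1R_2^m\le1/2.
\end{equation}
Split $I$ into $I_1$, where $|\lambda_\alpha|\le R_2$, and $I_2$, where $|\lambda_\alpha|>R_2$. Let $r_j=|I_j|$ and $\sigma_j=\sum_{\alpha\in I_j}\lambda_\alpha^2$. Let $X'$ be the tuple in which only the eigenvalues indexed by $I_2$ have been replaced. Thus $\|X'\|\le R_2$.

$\bullet$ {\it From $X$ to $X'$.} Let $E$ be the span of the eigenvectors indexed by $I_2$. Let $L$ be the span of the spaces $w(X')E$, where $w$ runs over the words of length at most $m$. Then $\dim L\le\kappa r_2$. Denote by $X_L$ and $X_L'$ the compressions of $X$ and $X'$ to $L$. For every polynomial $q$ of degree at most $m$,
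\begin{equation}\label{local}
\Tr q(X)-\Tr q(X')=\Tr q(X_L)-\Tr q(X'_L).
\end{equation}
To see this, write $X=X'+\Theta$, where each $\Theta_i$ is supported on $E$, and expand. By cyclicity, the left hand side is a combination of traces $\Tr(\Theta_{i_1}w_1(X')\cdots\Theta_{i_k}w_k(X'))$, where $k\ge1$ and the words $w_j$ have length less than $m$. For such words, $w_j(X')$ and $w_j(X_L')$ coincide on $E$. This proves (\ref{local}).

Set $\sigma=\sum_i\Tr(X'_{i,L})^2$. We have $\sigma\le dR^2\kappa r_2+\sigma_1$. Applying (\ref{local}) to $\sum_iX_i^2$ gives $\sum_i\Tr X_{i,L}^2\ge\sigma+\sigma_2-r_2$. Hypothesis \ref{hypo}, used in dimension $\dim L$, then yields
$$\Tr V(X_L)\ge c_0(\sigma+\sigma_2-r_2)-C_0\kappa r_2.$$
On the other hand, $\Tr V(X_L')\le\sigma/2+\e_1R_2^m\kappa r_2$. By (\ref{local}) again,
$$\Tr V(X)-\Tr V(X')\ge c_0\sigma_2-\Big(\frac12-c_0\Big)\sigma_1-r_2\Big(\frac12+\kappa\big(C_0+dR^2/2+\e_1R_2^m\big)\Big).$$

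$\bullet$ {\it From $X'$ to $X^y$.} Both tuples have norm at most $R_2$, and each $X_i'-X_i^y$ has rank at most $r_1$. Telescoping each word of $P$, we get
$$\Tr V(X')-\Tr V(X^y)\ge\frac12(\sigma_1-r_1)-2m\,\e_1R_2^m\,r_1.$$

We add the two inequalities, and use (\ref{choice}) together with $\sigma_2\ge R_2^2r_2$. \xx

\subsection{The bound on the operator norm}

We now prove Theorem \ref{uniform}.1 by resampling the large eigenvalues, as one does for a single matrix. Let $W(\lambda)$ be the product of the $d$ squared Vandermonde determinants. Under the Gibbs measure, $(U,\lambda)$ has a density proportional to $W(\lambda)e^{-N\Tr V(X)}$ with respect to the Haar and Lebesgue measures.

Fix a set $I$, and let $\Omega_I$ be the event that it is exactly the set of indices with $|\lambda_\alpha|>R$. Let $W_0$ be the product of the factors of $W$ which involve no index of $I$. On $\Omega_I$,
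$$W(\lambda)\le W_0\prod_{\alpha\in I}(2|\lambda_\alpha|)^{2N}.$$
Denote by $\langle\cdot\rangle$ the uniform average over $y\in[-1,1]^I$, and by $\lambda^y$ the eigenvalues of $X^y$. For every real $x$ we have $\frac12\int_{-1}^1\log|y-x|\,dy\ge-1$. Jensen's inequality therefore gives $\langle W(\lambda^y)\rangle\ge e^{-2N|I|}W_0$. Combined with Lemma \ref{energy}, this shows that on $\Omega_I$,
$$W(\lambda)e^{-N\Tr V(X)}\le\prod_{\alpha\in I}\big(4\lambda_\alpha^2e^{3-c_0\lambda_\alpha^2/2}\big)^N\,\big\langle W(\lambda^y)e^{-N\Tr V(X^y)}\big\rangle.$$
The last average does not depend on $(\lambda_\alpha)_{\alpha\in I}$. Its integral over the other variables is at most the total mass of $We^{-N\Tr V}$. Hence
$$\EE_V\Big[1_{\Omega_I}\prod_{\alpha\in I}e^{c_0N\lambda_\alpha^2/4}\Big]\le\Big(\int_{|x|>R}\big(4x^2e^{3-c_0x^2/4}\big)^Ndx\Big)^{|I|}\le e^{-aN|I|},$$
where $a$ is independent of $N$ and tends to infinity with $R$. The sum over all non-empty $I$ is at most $(1+e^{-aN})^{dN}-1$. For $R$ large enough, depending only on $c_0$ and $d$, this is at most $e^{-N}$ for all $N$. Thus Theorem \ref{uniform}.1 holds for every large $R$, provided $\e_0\le\e_1(R)$.

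\subsection{Convergence of the moments and of the free energy}

For a word $q$, recall the derivatives $\partial_iq=\sum_{q=uX_iv}u\otimes v$ and $\Da_iq=\sum_{q=uX_iv}vu$. The Schwinger--Dyson equations for a normalized tracial linear form $\tau$ are
\begin{equation}\label{SD}
\tau\otimes\tau(\partial_iq)=\tau(q\,\Da_iV)\qquad\mbox{for all $i$ and $q$.}
\end{equation}
We use the following result of \cite[section 2]{GMS}. Given $d$ and $m$, for every large $R$ there is $\e_2>0$ with this property. If $\|P\|_1\le\e_2$, then (\ref{SD}) has exactly one solution $\tau_P$ such that $|\tau_P(w)|\le R^{|w|}$ for all words $w$. This solution is the absolutely convergent generating series of planar maps. In particular,
\begin{equation}\label{series}
\tau_P(P)=\sum_{k\ge0}\frac{(-1)^k}{k!}\Ma_{k+1}(P).
\end{equation}

We fix a large $R$ and take $\e_0=\min(\e_1,\e_2)$. By Theorem \ref{uniform}.1, all the moments of $\|X\|$ are bounded uniformly in $N$, and almost surely $\|X\|\le R$ for $N$ large.

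Put $\Lambda=\tr\otimes\tr(\partial_iq)-\tr(q\,\Da_iV)$. Integration by parts gives
$$\EE_V|\Lambda|^2=-N^{-2}\,\EE_V\big[\nabla_q\overline\Lambda\big],$$
where $\nabla_q$ is the complexified derivative with respect to $X_i$ in the direction $q(X)$. The function $\nabla_q\overline\Lambda$ is a fixed polynomial in normalized traces of words, so its expectation is bounded. Hence $\EE_V|\Lambda|^2=O(N^{-2})$, and $\Lambda\to0$ almost surely.

Almost surely, every limit point of the form $q\mapsto\tr q(X)$ therefore solves (\ref{SD}) and is bounded by $R^{|w|}$ on words. So it equals $\tau_P$. The moment bounds give convergence in expectation, which proves Theorem \ref{uniform}.2.

For $s\in[0,1]$, the potential $V^s=\frac12\sum_iX_i^2+sP$ satisfies Hypothesis \ref{hypo} with the same constants. By dominated convergence,
$$F_N(V)=-\int_0^1\EE_{V^s}[\tr P]\,ds\longrightarrow-\int_0^1\tau_{sP}(P)\,ds.$$
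With (\ref{series}), this proves Theorem \ref{uniform}.3.

\subsection{Unstable perturbations}

It remains to prove Theorem \ref{main2}.2. It follows from the next lemma, which applies to any self-adjoint polynomial $V$ of degree at most $m$.

\begin{lem}\label{trial}
There is a constant $C_V$ such that, for all $N$ and all $X\in\HN^d$,
$$F_N(V)\ge-\tr V(X)-C_V\Big(1+\sum_i\tr X_i^2\Big).$$
\end{lem}

\prf Let $M=\sum_{|w|\le m}w(X)^*w(X)$. The empty word is included, so $M\ge1$. Put $\Gamma=M^{-1/2}$, and let $G$ be a tuple of independent GUE matrices. We change variables to $X+\Gamma G\Gamma$, with Jacobian $(\det\Gamma)^{2dN}$. Jensen's inequality gives
$$F_N(V)\ge-d\tr\log M-\EE\tr V(X+\Gamma G\Gamma).$$
We have $\|\Gamma w(X)\Gamma\|\le1$ whenever $|w|\le m$, and the moments of $\|G\|$ are bounded uniformly in $N$. Expanding in $G$, we see that $\EE\tr V(X+\Gamma G\Gamma)$ differs from $\tr V(X)$ by at most a constant depending only on $V$.

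To bound $\tr\log M$, we use two standard inequalities. The first is $\det(1+A+B)\le\det(1+A)\det(1+B)$ for $A,B\ge0$. The second is $\det(1+B^*A^*AB)\le\det(1+A^*A)\det(1+B^*B)$ for arbitrary $A,B$. They give
$$\tr\log M\le\kappa m\sum_i\tr\log(1+X_i^2)\le\kappa m\sum_i\tr X_i^2.$$
\xx

Suppose that $P$ is not stable, and let $t>0$. For any $K$, there are $n$ and $X\in\mathcal H_n^d$ with $\tr P(X)\le-K(1+\sum_i\tr X_i^2)$. Apply Lemma \ref{trial} to the direct sum of $\lfloor N/n\rfloor$ copies of $X$, completed by zeros. For $K$ large, we get $\liminf_NF_N(V_t)\ge tK-C_{V_t}-1/2$. Since $K$ is arbitrary, $F_N(V_t)\to+\infty$.

\section{Conclusion and remarks}\label{concl}

By (\ref{two}), our counterexample can be written
$$Z_N(V_\rho)=\EE\big[e^{-11N\Tr\log h}\big],$$
where $h$ is a sum of squares of polynomials in independent GUE matrices. It is thus a Gaussian integral with a logarithmic interaction, like the model of \cite{GM}. There, a cutoff function keeps the argument of the logarithm away from zero. Theorem \ref{main1} shows that, with several matrices, convergence can really fail in the absence of such a hypothesis.

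Theorem \ref{uniform} also has a low temperature form. Let $U$ be a self-adjoint polynomial whose terms of degree at most two are $\frac12\sum_iX_i^2$, and assume that $\Tr U\ge c_0\sum_i\Tr X_i^2$ in all dimensions. Then $\beta U(X/\sqrt\beta)$ satisfies Hypothesis \ref{hypo} uniformly in $\beta$, and its non-quadratic part tends to zero. So $F_N(\beta U)$ converges for all large $\beta$, whatever the behaviour of $U$ at infinity.

The case left between our two theorems is that of a potential satisfying Hypothesis \ref{hypo} with an interaction which is not small. The potential $V_\rho$ does not satisfy this hypothesis, because the $Y_b$ have no mass term. This is essential to our construction: the configurations which give the lower bound have $Y_b$ of size $\rho^{-N}$. We therefore draw no conclusion on whether $\limsup$ can be replaced by $\liminf$ in the definition of microstates entropy. Theorem \ref{main1} does show that a proof of convergence will have to use confinement, and cannot rest only on the polynomial form of the potential and the finiteness of the free energy.

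\end{document}
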